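# Non-special divisors of degree g − 1 exist on all but finitely many curves over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every curve of sufficiently large genus $g$, over any finite field, has a non-special divisor of degree $g-1$. This settles the existence problem of Ballet and Le Brigand up to finitely many curves. The critical case is $\mathbb F_2$, where there are asymptotically as many effective divisors of degree $g-1$ as classes. We deduce it from a new existence theorem for pencils. That theorem also shows that a curve of large genus over a fixed field $\mathbb F_q$ has gonality at most $g-c\log_q g$, where $c>0$ is absolute.

## 1. Introduction

Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_q$, with class number $h$. All divisors are defined over $\mathbb F_q$. The least possible degree of a non-special divisor is $g-1$, and a divisor $D$ of that degree is non-special exactly when $\ell(D)=0$. So such a divisor exists exactly when the theta divisor misses a rational point of $\operatorname{Pic}^{g-1}$.

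These divisors are used in multiplication algorithms and in constructing codes with prescribed hull. Camps Moreno, López and Matthews [CLM] constructed them on certain Kummer extensions, and [MNQ, MST, ZZ] treat further Kummer extensions. We consider arbitrary curves.

**Known results on non-special divisors.** Ballet and Le Brigand [BL] proved existence in degree $g-1$ for $q\ge4$ and $g\ge2$. They also listed curves of small genus for which it fails. For $q=2,3$, existence was known under extra hypotheses, such as having enough rational points [BL] or being ordinary [BRR]. For general curves, Ballet, Ritzenthaler and Rolland [BRR] obtained divisors with $\ell(D)=0$ in degree $g-2$ over $\mathbb F_3$ and in degree $g-5$ over $\mathbb F_2$. They left open whether infinitely many curves have none in degree $g-1$.

The survey [BK, §3.5] states a counting inequality that would answer this question. We show in Section 7 that the inequality is false for $q=2$.

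**Known results on gonality.** F. K. Schmidt's theorem bounds the gonality over $\mathbb F_q$ by $g+1$. Faber, Grantham and Howe [FGH] improved this to $g$ for $g\ge5$. They asked whether gonality $g$ occurs for every $g\ge 2$ and every $q$.

**New results.**

**Theorem 1.** *There is an absolute constant $g_0$ with the following property. On every curve of genus $g\ge g_0$ over any finite field, at least $g^{-20}h$ of the $h$ classes of degree $g-1$ are non-special, and there is an effective non-special divisor of degree $g$. Over all finite fields together, only finitely many curves have no non-special divisor of degree $g-1$.*

In particular, sampling random classes finds a non-special divisor of degree $g-1$ after an expected polynomial number of Riemann–Roch computations. The assertion in degree $g$ is much easier. It confirms, for large genus, a conjecture in §3.3 of the arXiv version of [BL].

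**Theorem 2.** *There is an absolute constant $c>0$ such that, for every integer $r$ with $1\le r\le c\log_q g$, at least $g^{-20}h$ classes $M$ of degree $g-r$ satisfy $\ell(M)\ge2$. In particular, if $g\ge q^{1/c}$, the gonality of $C$ over $\mathbb F_q$ is at most $g-\lfloor c\log_q g\rfloor$.*

So for every $q$, the question of [FGH] has a negative answer in all large genera.

**Corollary 3.** *There is an absolute constant $d_0$ such that, over any finite field, every ternary form of degree $d\ge d_0$ defining a smooth curve is the determinant of a $d\times d$ matrix of linear forms over that field.*

The constants are effective, but $g_0$ is enormous, and we do not determine the list of exceptions.

**Method.** Let $K$ be the canonical class. Count the pairs of effective divisors $(D,D^*)$ with $D+D^*\sim K$ and $\deg D=j$. If there are almost no pencils of degree $g-r$, Riemann–Roch shows that this count drops noticeably from $j=g-r-1$ to $j=g-r$.

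The count is also a sum, over effective canonical divisors $Z$, of the number of subdivisors of $Z$ of degree $j$. The relevant $Z$ contain about $2\log g$ places, so they have about $g^{2\log2}$ subdivisors. Since $2\log2>1$, this is far more than the number of available degrees. We show that the count then varies slowly with $j$, which is a contradiction.

The analysis of subdivisors borrows from the theory of Hooley's $\Delta$-function [H], in particular the moment induction of Maier and Tenenbaum [MT, HT]. Oscillating versions of $\Delta$ for integers are studied in [BT].

**Notation.** Implied constants are absolute, $\log$ is the natural logarithm, and $g$ is assumed larger than an absolute constant. Let $A_m$ be the number of effective divisors of degree $m$, let $B_d$ be the number of places of degree $d$, and let $N_m=\#C(\mathbb F_{q^m})$. Write $|M|$ for the set of effective divisors in a class $M$, so that $\#|M|=(q^{\ell(M)}-1)/(q-1)$. For an effective divisor $E$, let $\Omega(E)$ be its number of places, counted with multiplicity. Put
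$$p(E)=q^{-\deg E},\qquad \kappa=\frac{h\,q^{1-g}}{q-1}.$$

## 2. Preliminary estimates

We use the following standard facts [R].

- There are $h$ classes in each degree.
- One has $\sum A_mt^m=L(t)/((1-t)(1-qt))$. The polynomial $L$ has degree $2g$, its inverse roots have modulus $\sqrt q$, and $L(1/q)=hq^{-g}$.
- Let $\chi$ be a finite-order character of $\operatorname{Pic}(C)$ that is nontrivial on $\operatorname{Pic}^0(C)$. Then its $L$-function is a polynomial of degree $2g-2$ with inverse roots of modulus $\sqrt q$.

Since
$$\sum_{d\mid m,\ d<m}dB_d\le\sum_{d\le m/2}N_d\le(4g+4)q^{m/2},\tag{1}$$
it follows, for such $\chi$, that
$$|dB_d-q^d|\le7gq^{d/2},\qquad \Big|d\sum_{\deg P=d}\chi(P)\Big|\le7gq^{d/2}.\tag{2}$$

**Lemma 4.** *(a) If $m\ge0.99g$, then $A_m=\kappa q^m(1+O(e^{-g/50}))$.*

*(b) If $w\ge3\log g$, then $\prod_{\deg P\le w}(1-p(P))^{-1}\ll\kappa w$.*

*Proof.* (a) For $|z|=1$,
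$$\log\frac{|L(z/q)|}{L(1/q)}=\sum_{k\ge1}\frac{q^k+1-N_k}{kq^k}(1-\operatorname{Re}z^k)\le2\log\log g+O(1).$$
Here we used $N_k\ge0$ for $k\le3\log g$, and Weil's bound for larger $k$.

If $|u|=1$ and $0\le x\le1$, then
$$|1-xu|^2=(1-x)^2+x|1-u|^2\ge\tfrac14(1+x)^2|1-u|^2.$$
Apply this to each factor of $L$ with $x=q^{-1/2}$. Writing $\eta=4\sqrt q/(\sqrt q+1)^2$, we get
$$|L(z/\sqrt q)|\le q^{g/2}\eta^g|L(z/q)|\ll(\log g)^2\,hq^{-g/2}\eta^g.$$

In Cauchy's formula for $A_m$, move the contour to $|t|=q^{-1/2}$. The pole at $1/q$ contributes $\kappa q^m$. Relative to this, the remaining integral is $O((\log g)^2q^{(g-m)/2}\eta^g)$. Finally, $q^{1/200}\eta$ decreases for $q\ge2$, and at $q=2$ it equals $0.9739\ldots<e^{-0.026}$.

(b) The logarithm of the product is $\sum_k k^{-1}q^{-k}\sum_{d\mid k,\,d\le w}dB_d$. By (1) and Weil's bound, it equals
$$\sum_{k\le w}\frac{N_k}{kq^k}+O(1)=\log L(1/q)+\log w+O(1).$$
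Since $L(1/q)\le\kappa$, the result follows. ∎

The next lemma shows that if few classes have $\ell\ge2$, then classes with large $\ell$ are very rare.

**Lemma 5.** *Let $n=g-r$ with $1\le r\le g$. Let $\beta$ be the proportion of classes of degree $n$ with $\ell\ge2$, and suppose $\beta\le1/2$. Then*
$$X:=\sum_{D\ge0,\ \deg D=n}\big(q^{\ell(D)-1}-1\big)\ll g^5q^{r+2}\beta\,\kappa q^n .$$

*Proof.* For $k\ge2$, let $\beta_k$ be the proportion of classes of degree $n$ with $\ell\ge k$. Put $d=k-2$ and $\lambda=196g^2q^{-d}$. We claim that $\beta_k\le4\lambda^2\beta$. This is clear if $\lambda\ge1$, so assume $\lambda<1$.

For a function $f$ on $\operatorname{Pic}^n(C)$, let $Tf(M)$ be the average of $f(M+P-Q)$ over all places $P,Q$ of degree $d$. Characters diagonalize $T$, with eigenvalues $|B_d^{-1}\sum_{\deg P=d}\chi(P)|^2$. By (2), $T$ has norm at most $\lambda$ on functions of mean zero.

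Let $f$ be the indicator of $\{\ell\ge2\}$. If $\ell(M)\ge k$, then $Tf(M)=1$. Using the uniform probability measure on classes,
$$\beta_k(1-\beta)^2\le\|T(f-\beta)\|_2^2\le\lambda^2\beta.$$
This proves the claim. Thus $\beta_kq^{2k}\ll g^4q^4\beta$. Since $\ell\le g$ in degree $n$,
$$X\le\frac h{q-1}\sum_{k=2}^g\beta_kq^{2k-1}\ll g^5q^3\beta\,\kappa q^{g-1}.\qquad∎$$

We also need a form of Brun's pure sieve. We identify finite sets of places with squarefree effective divisors. The *random divisor on* a finite set $\mathcal P$ of places contains each $P\in\mathcal P$ independently with probability $p(P)$. Put $J=\lceil10\log g\rceil$.

**Lemma 6.** *Suppose $\sum_{P\in\mathcal P}p(P)\le\log g$, and let $\mathbf Y$ be the random divisor on $\mathcal P$. Let $\nu$ be a finite nonnegative measure on the set of subsets of $\mathcal P$, let $V\ge0$, and put*
$$\rho(E)=\nu\{Y:Y\ge E\}-Vp(E).$$
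*Then for every function $\phi$ with $|\phi|\le1$,*
$$\Big|\int\phi\,d\nu-V\,\mathbb E\phi(\mathbf Y)\Big|\le3g^{11}\sum_{E\subseteq\mathcal P,\ \Omega(E)\le J}|\rho(E)|+2g^{-2}V.$$

*Proof.* Möbius inversion gives $\phi(Y)=\sum_{E\subseteq Y}c_E$ with $|c_E|\le2^{\Omega(E)}$. Let $\phi_J$ be the part of this sum with $\Omega(E)<J$, and put $s=\Omega(Y)$. If $s<J$, then $\phi(Y)=\phi_J(Y)$. If $s\ge J$, then $\binom sj\le\binom sJ\binom Jj$ for $j\le J$, so
$$|\phi(Y)-\phi_J(Y)|\le1+\sum_{j<J}2^j\binom sj\le3^J\binom sJ.$$
Integrating against both measures bounds the difference in the lemma by
$$3^J\sum_{\Omega(E)\le J}|\rho(E)|+2V\,3^J\sum_{\Omega(E)=J}p(E).$$
Now $3^J\le3g^{11}$, and $3^J(\log g)^J/J!\le(3e/10)^J\le g^{-2}$. ∎

## 3. Subdivisors of a random divisor

Fix $\varepsilon=10^{-6}$. Call a place

- *small* if its degree is at most $g^\varepsilon$;
- *medium* if its degree lies in $(g^\varepsilon,g^{1-3\varepsilon}]$;
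- *large* otherwise.

Decompose effective divisors accordingly as $D=D_{\rm sm}+D_{\rm med}+D_{\rm lg}$.

For $1\le i\le\varepsilon^{-1}-2$, *block $i$* consists of the places with degree in $(g^{i\varepsilon},g^{(i+1)\varepsilon}]$. All but the last two blocks are medium. Let $\Omega_i(D)$ count the places of $D$ in block $i$, with multiplicity. By (2),
$$B_dq^{-d}=\frac{1+O(g2^{-d/2})}{d},\qquad \sum_{P\in\text{block }i}p(P)=\varepsilon\log g+o(1),\qquad\sum_{\deg P>g^\varepsilon}p(P)^2\ll g^{-2}.\tag{3}$$

Call an effective divisor $Y$ supported on medium places *rich* if
$$|\Omega_i(Y)-2\varepsilon\log g|\le2\varepsilon^2\log g\quad\text{for every medium block } i.$$
Thus a rich divisor has about twice the usual number of places in each block. Write $\|\cdot\|_j$ for the $\ell^j$ norm of the coefficients of a polynomial, and put
$$F_Y(t)=\sum_{0\le E\le Y}t^{\deg E},\qquad \delta(Y)=\|(1-t)F_Y(t)\|_\infty .$$
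If $Y$ is rich, then $\Omega(Y)\le2\log g$, so
$$\delta(Y)\le F_Y(1)\le2^{\Omega(Y)}\le g^{1.4}.\tag{4}$$

**Proposition 7.** *The random divisor $\mathbf Y$ on the medium places satisfies*
$$\mathbb E\big[\delta(\mathbf Y)\,\mathbf 1_{\mathbf Y\text{ rich}}\big]\ll g^{-0.026}.$$

*Proof.* Write $\mathbf Y=Y_1+Y_2$, where $Y_1$ consists of the places of degree at most $g^{0.3}$. The two parts are independent. Call each part rich if it satisfies the conditions for its own blocks. We have
$$\delta(\mathbf Y)\le\|(1-t)F_{Y_1}\|_1\,\|F_{Y_2}\|_\infty.\tag{5}$$

Let $\xi$ be a Poisson variable, or a sum of independent Bernoulli variables, with mean $a\log g+o(1)$. Then $\mathbb E2^\xi\ll g^a$. Since $2\log2-1=0.38629\ldots$, Markov's inequality gives
$$\mathbb P\big(\xi\ge2(1-\varepsilon)a\log g\big)\ll g^{-0.386a}.\tag{6}$$

*The first factor.* Let $|z|=1$ and $z\ne1$. By (3),
$$\mathbb E|F_{Y_1}(z)|^2=\prod_P\big(1+p(P)(1+2\operatorname{Re}z^{\deg P})\big)\ll\exp\sum_{g^\varepsilon<d\le g^{0.3}}\frac{1+2\operatorname{Re}z^d}{d}\ll\frac{g^{0.3}}{|1-z|^2}.$$
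For the last step, put $x=2/|1-z|$. The terms of $\sum\operatorname{Re}z^d/d$ with $d\le x$ contribute at most $1+\log x$. The others contribute $O(1)$ by partial summation.

Parseval's identity now gives $\mathbb E\|(1-t)F_{Y_1}\|_2^2\ll g^{0.3}$. If $Y_1$ is rich, then $(1-t)F_{Y_1}$ has at most $g^{0.3}\log g$ coefficients. By (6) with $a=0.3-\varepsilon$, the probability that $Y_1$ is rich is $O(g^{-0.115})$. Two applications of Cauchy–Schwarz yield
$$\mathbb E\big[\|(1-t)F_{Y_1}\|_1\mathbf 1_{Y_1\text{ rich}}\big]\ll\big(g^{0.3}\log g\cdot g^{0.3}\cdot g^{-0.115}\big)^{1/2}\ll g^{0.243}.\tag{7}$$

*The second factor.* Put $p'(P)=p(P)/(1-p(P))$, and let $\lambda_i$ be the sum of $p'(P)$ over block $i$. Fix counts $(k_i)$ for the blocks of $Y_2$ that satisfy the richness conditions, and put $k=\sum k_i$.

Choose independent places $P_1,\dots,P_k$, listed in increasing order of block. Here $k_i$ of them are drawn from block $i$, with probabilities $p'(P)/\lambda_i$. Put $\Phi_s(t)=\prod_{v\le s}(1+t^{\deg P_v})$.

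The probability that $Y_2=Y$ is $\prod_P(1-p(P))\prod_{P\in Y}p'(P)$, where the first product runs over all places in the blocks of $Y_2$. Ordering the places within each block, allowing repetitions, and using (3), we get
$$\mathbb E\big[\|F_{Y_2}\|_\infty\mathbf 1_{\Omega_i(Y_2)=k_i\ \forall i}\big]\ll\Big(\prod_i\frac{e^{-\lambda_i}\lambda_i^{k_i}}{k_i!}\Big)\,\mathbb E\|\Phi_k\|_\infty.\tag{8}$$

If $P_s$ is drawn from block $i$, then $0.3\le i\varepsilon\le1$, and richness gives
$$2^s\le g^{1.39(i\varepsilon+\varepsilon-0.3)}\le g^{i\varepsilon}.$$
By (3), $\deg P_s$ therefore takes any given value with probability at most $g^{-i\varepsilon}\le2^{-s}$. Richness also gives $2^k\le g^{0.98}$.

Let $\mu_j(s)=\|\Phi_s\|_j^j$, so that $\mu_1(s)=2^s$. If $\Phi_{s-1}=\sum b_mt^m$, then $\mu_j(s)=\sum_m(b_m+b_{m-\deg P_s})^j$. For $j\ge2$, expand this and average over $P_s$ alone:
$$\mathbb E_{P_s}\mu_j(s)\le2\mu_j(s-1)+2^{-s}\sum_{0<a<j}\binom ja\mu_a(s-1)\mu_{j-a}(s-1).$$
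Hölder's inequality gives $\mu_a\mu_{j-a}\le\mu_1\mu_{j-1}$. Hence
$$\mathbb E\mu_j(s)\le2\,\mathbb E\mu_j(s-1)+2^{j-1}\,\mathbb E\mu_{j-1}(s-1).$$
Since $\mu_j(0)=1$, induction on $j$ gives $\mathbb E\mu_j(s)\le C_j2^s(s+1)^{j-1}$, with $C_j$ depending only on $j$. Taking $j=1000$,
$$\mathbb E\|\Phi_k\|_\infty\le(\mathbb E\mu_j(k))^{1/j}\ll g^{0.001}.$$

Now sum (8) over the rich vectors $(k_i)$. By (6) with $a=0.7-3\varepsilon$, the Poisson weights sum to $O(g^{-0.27})$. Thus
$$\mathbb E\big[\|F_{Y_2}\|_\infty\mathbf 1_{Y_2\text{ rich}}\big]\ll g^{-0.269}.\tag{9}$$
The proposition follows from (5), (7), (9) and independence. ∎

## 4. Typical effective divisors

Call an effective divisor $D$ *typical* if
$$|\Omega_i(D)-\varepsilon\log g|\le\varepsilon^2\log g\ \text{ for every block } i,\qquad\text{and}\qquad \Omega(D_{\rm lg})\le4000\varepsilon\log g.$$
Put $c_1=\varepsilon^3/4$.

**Lemma 8.** *If $|m-g|\le g/200$, then all but $O(g^{-c_1}A_m)$ effective divisors of degree $m$ are typical.*

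*Proof.* Choose $D$ uniformly among the effective divisors of degree $m$. For effective $E$ with $\deg E\le g/200$, Lemma 4(a) gives
$$\mathbb P(D\ge E)=A_{m-\deg E}/A_m=p(E)\big(1+O(e^{-g/50})\big).\tag{10}$$

Fix a block $\mathcal P$. By (3) and (10), $D$ has a repeated place in $\mathcal P$ with probability $O(g^{-2})$. Apply Lemma 6, with $V=1$, to the distribution of $\operatorname{Supp}(D)\cap\mathcal P$. The relevant $E$ have degree at most $Jg^{1-\varepsilon}\le g/200$, and $\sum_Ep(E)\le g$. So this distribution is within $O(g^{-2})$, in total variation, of the random divisor on $\mathcal P$.

For a sum of independent Bernoulli variables with mean $\lambda$, and $0<u\le1$, Chernoff's inequality bounds the probability of a deviation of at least $u\lambda$ by $2e^{-u^2\lambda/3}$. Hence each of the boundedly many block conditions fails with probability $O(g^{-c_1})$.

Next put $k=\lceil12\varepsilon\log g\rceil$. If the last condition fails, then $\Omega(D_{\rm lg})\ge300k$. The $k$ places of $D_{\rm lg}$ of least degree, counted with multiplicity, then have total degree at most $m/300\le g/200$. By (10) and (3), the probability that $D$ contains such a subdivisor is
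$$\ll2^{-k}\prod_{g^{1-3\varepsilon}<\deg P\le g}(1-2p(P))^{-1}\ll g^{-8\varepsilon}g^{6\varepsilon}\le g^{-c_1}.\qquad∎$$

## 5. Proof of Theorem 2

The hypothesis gives $2\le q^r\le g^c$. By taking $c$ small, we may assume that $g$ is large and that $q^r\le g^{c_1/3}$.

Put $n=g-r$. Suppose that fewer than $g^{-20}h$ classes of degree $n$ have $\ell\ge2$. Then Lemma 5 gives
$$X\le g^{-14}\kappa q^n.\tag{11}$$

Put $H=\kappa q^g/(q-1)$, and make the following definitions.

- $\mathcal S$ is the set of effective divisors supported on small places and of degree at most $n-g^{1-2\varepsilon}$.
- $\mathcal Z$ is the set of $Z\in|K|$ such that $Z_{\rm med}$ is rich and $\Omega(Z_{\rm lg})\le8000\varepsilon\log g$.
- $U_j$ is the number of pairs $(Z,D)$ with $Z\in\mathcal Z$, $\ 0\le D\le Z$, $\ \deg D=j$ and $D_{\rm sm}\in\mathcal S$.

### Step 1. An upper bound for $U_n$

If $D$ is effective of degree $n$, then $\ell(K-D)=\ell(D)+r-1$. Dropping the restrictions involving $\mathcal S$ and $\mathcal Z$, and using Lemma 4(a) and (11),
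$$U_n\le\sum_D\#|K-D|=\frac{q^r-1}{q-1}A_n+\frac{q^r}{q-1}X=H\big(1-q^{-r}+O(g^{-14})\big).\tag{12}$$

### Step 2. A lower bound for $U_{n-1}$

Suppose that $D$ is effective of degree $n-1$, that $D^*\in|K-D|$, and that both are typical. Then $D+D^*\in\mathcal Z$. Also $D$ contains a place of the last block, whose degree exceeds $g^{1-2\varepsilon}$, so $D_{\rm sm}\in\mathcal S$. Thus $(D+D^*,D)$ is counted by $U_{n-1}$.

Fix an effective class $M$ of degree $n-1$. Put $a=\#|M|$ and $b=\#|K-M|$. Let $a'$ and $b'$ count the divisors in these two systems that are not typical. Since $\ell(K-M)=\ell(M)+r$, we have
$$b\ge q^ra,\qquad b\ge R:=\frac{q^{r+1}-1}{q-1}.$$
The number of typical pairs $(D,D^*)$ with $D\in|M|$ is therefore
$$(a-a')(b-b')\ge R(a-a')(1-b'/b)\ge R(a-a'-q^{-r}b').$$

Sum over $M$, and apply Lemma 8 in degrees $n-1$ and $g+r-1$. Since $A_{g+r-1}\ll q^{2r}A_{n-1}$, we obtain
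$$U_{n-1}\ge RA_{n-1}\big(1-O(q^rg^{-c_1})\big)\ge H\big(1-q^{-r-1}-O(q^rg^{-c_1})\big).\tag{13}$$

### Step 3. The distribution of canonical divisors

Put
$$V=\frac{q^g}{q-1}\sum_{S\in\mathcal S}p(S).$$
Lemma 4(b) gives $V\ll g^\varepsilon H$. Let $E$ range over the effective divisors supported on medium places with $\Omega(E)\le J$, and define
$$\rho(E)=\#\{(S,Z)\in\mathcal S\times|K|:Z\ge S+E\}-Vp(E).$$
We claim that
$$\sum_E|\rho(E)|\ll g^{-13}H.\tag{14}$$

Write $G=S+E$, and note that $G$ determines $S$ and $E$. By Riemann–Roch, the number of $Z\in|K|$ with $Z\ge G$ is $(q^gp(G)q^{\ell(G)-1}-1)/(q-1)$. Hence
$$\sum_E|\rho(E)|\le\frac{q^g}{q-1}\sum_Gp(G)\big(q^{\ell(G)-1}-1\big)+\frac1{q-1}\sum_G1.\tag{15}$$

For each $G$, put $d=n-\deg G$. Then
$$d\ge g^{1-2\varepsilon}-Jg^{1-3\varepsilon}>g^{1-3\varepsilon}.$$
By (2), $B_d\ge q^np(G)/(2g)\ge g^{14}$.

Consider the divisors $G+P$ with $P$ a place of degree $d$. They have degree $n$ and satisfy $\ell(G+P)\ge\ell(G)$. They are all distinct as $G$ and $P$ vary, because $P$ is the only large place of $G+P$. It follows that
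$$\sum_Gp(G)\big(q^{\ell(G)-1}-1\big)\le2gq^{-n}X\le2g^{-13}\kappa,\qquad\sum_G1\le g^{-14}A_n.$$
Substituting in (15) proves (14).

### Step 4. The two counts are close

Fix $Z\in\mathcal Z$, and fix the small and large parts of $D$. The number of choices for $D_{\rm med}$ is a coefficient of $F_{Z_{\rm med}}$. The counts for $\deg D=n$ and $\deg D=n-1$ are consecutive coefficients, so they differ by at most $\delta(Z_{\rm med})$.

There are at most $2^{8000\varepsilon\log g}\le g^{0.006}$ choices for $D_{\rm lg}$. Therefore
$$|U_n-U_{n-1}|\le g^{0.006}\sum_{S\in\mathcal S}\ \sum_{Z\in\mathcal Z,\ Z\ge S}\delta(Z_{\rm med}).\tag{16}$$

By (3), (4) and (14), the terms in which $Z_{\rm med}$ has a repeated place contribute to the double sum at most
$$g^{1.4}\sum_{P\text{ medium}}\big(Vp(P)^2+|\rho(2P)|\big)\ll g^{-1/2}H.$$

For the other terms, let $\nu(Y)$ count the pairs $(S,Z)\in\mathcal S\times|K|$ with $Z\ge S$ and $\operatorname{Supp}(Z_{\rm med})=Y$. The remainders of $\nu$ in Lemma 6 are the numbers $\rho(E)$ of Step 3. Apply that lemma to $\phi(Y)=g^{-1.4}\delta(Y)\mathbf 1_{Y\text{ rich}}$. By Proposition 7 and (14), these terms contribute
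$$\ll g^{-0.026}V+g^{1.4}\big(g^{11}g^{-13}H+g^{-2}V\big)\ll g^{\varepsilon-0.026}H.$$
So (16) gives
$$|U_n-U_{n-1}|\ll g^{-0.01}H.\tag{17}$$

### Conclusion

Combining (12), (13) and (17),
$$\tfrac12q^{-r}\le q^{-r}-q^{-r-1}\ll q^rg^{-c_1}.$$
For large $g$, this contradicts $q^{2r}\le g^{2c_1/3}$. This proves the lower bound on the number of classes.

A class of degree $g-r$ with $\ell\ge2$ gives a nonconstant function over $\mathbb F_q$ of degree at most $g-r$. The gonality bound follows. ∎

## 6. Proofs of Theorem 1 and Corollary 3

Let $g$ be large, and let $h_0$ be the number of classes of degree $g-1$ with $\ell=0$. Lemma 4(a) gives
$$A_{g-1}=\frac{h}{q-1}\big(1+O(e^{-g/50})\big).$$
If $q\ge3$, then $h_0\ge h-A_{g-1}\ge h/3$.

Let $q=2$. By Theorem 2 with $r=1$, at least $g^{-20}h$ classes of degree $g-1$ contain three or more effective divisors. Thus $A_{g-1}\ge(h-h_0)+2g^{-20}h$, and so
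$$h_0\ge\big(2g^{-20}-O(e^{-g/50})\big)h\ge g^{-20}h.$$

For every $q$, Lemma 4(a) also gives $A_{g-2}<h$. So some class $M$ of degree $g-2$ has $\ell(M)=0$. Then $K-M$ has degree $g$ and $\ell(K-M)=1$, so it contains an effective non-special divisor.

For the finiteness assertion, note that there are no exceptions when $q\ge5$. This is trivial for $g=0$. It follows from $h\ge(\sqrt q-1)^2>1$ for $g=1$, and it is the theorem of [BL] for $g\ge2$. Every exception therefore has $q\le4$ and $g<g_0$. Up to isomorphism, there are only finitely many such curves. This proves Theorem 1. ∎

For a smooth plane curve over any field, equivalence classes of linear determinantal representations correspond bijectively to line bundles of degree $g-1$ with no nonzero sections [IIO, Theorem 2.1]. Since $g=(d-1)(d-2)/2$, Theorem 1 gives such a representation for all large $d$. A nonzero scalar factor can be absorbed into one row of the matrix. This proves Corollary 3. ∎

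## 7. Counting effective divisors does not suffice over $\mathbb F_2$

In [BK, §3.5] it is asserted that $A_{g-1}<h$ holds eventually in every asymptotically exact sequence of curves. These are the sequences in which $g\to\infty$ and each $B_d/g$ converges. The argument there compares $\log A_{g-1}$ and $\log h$ only up to $o(g)$, and to that precision they are equal.

Hyperelliptic curves of growing genus form an asymptotically exact sequence. So the following result shows that the assertion fails for $q=2$.

**Proposition 9.** *For every large odd $g$, some hyperelliptic curve of genus $g$ over $\mathbb F_2$ has $A_{g-1}>h$.*

*Proof.* Choose $f\in\mathbb F_2[x]$ uniformly among monic polynomials of degree $2g+1$. The curve $y^2+y=f(x)$ has genus $g$ and
$$L(t)=\sum_i a_it^i=\sum_{G\text{ monic}}\chi_f(G)t^{\deg G},\qquad\chi_f(G)=(-1)^{\sum_\alpha f(\alpha)},$$
where $\alpha$ runs over the roots of $G$ with multiplicity. The functional equation gives
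$$W_f:=h-A_{g-1}=a_g+2\sum_{i<g}a_i.$$

Let $\deg G\le2g$. The mean of $\chi_f(G)$ vanishes unless the power sums $s_0,\dots,s_{2g}$ of the roots of $G$ all vanish. Since $G'/G=\sum_k s_kx^{-k-1}$, this happens exactly when $G'=0$. In that case $G$ is a square and $\chi_f(G)=1$.

So for $i,j\le g$, the mean of $a_ia_j$ counts pairs of monic polynomials of degrees $i$ and $j$ whose product is a square. There are $2^{k-1}$ squarefree monic polynomials of each degree $k\ge2$. Sorting the pairs by their common squarefree part gives
$$\mathbb E[a_ia_j]=2^{(i+j)/2}\big(\tfrac14\min(i,j)+O(1)\big)\qquad(i\equiv j\bmod2).$$

Write $W_f=W_{\rm ev}+W_{\rm odd}$ according to the parity of $i$. Replacing $f$ by $f+1$ changes the sign of $W_{\rm odd}$. For odd $g$, summing the geometric series gives
$$\mathbb E[W_fW_{f+1}]=\mathbb EW_{\rm ev}^2-\mathbb EW_{\rm odd}^2=\big((2\sqrt2)^2-3^2\big)\frac g4\,2^g+O(2^g).$$
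This is negative for large $g$, so $W_f<0$ for some $f$. ∎
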